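# A two-sided bound on $N_{\rm eff}$ from big bang nucleosynthesis with consistent weak rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A negative $\Delta N_{\rm eff}$ requires a modified neutrino sector, and hence modified $n\leftrightarrow p$ rates. Ganguly, Jung and Yun found that the helium abundance then loses its sensitivity to $N_{\rm eff}$. They attributed this to an accidental cancellation and obtained no lower bound from big bang nucleosynthesis (BBN). We show that a lower bound exists. The leading cancellation follows from an exchange symmetry between electrons and neutrinos, which reduces the freeze-out response to $-1/42$ of its dark radiation value. The second-order response is positive, and the Coulomb and weak-magnetism corrections break the symmetry at first order. We also derive a sum rule for the weak rates. It implies that, at fixed energy density, a thermal spectrum gives the least helium among all spectra at least as hard. For thermal neutrinos, current helium and deuterium data give $1.9<N_{\rm eff}<4.1$ at 95% C.L., without CMB input. Allowing harder spectra and dark radiation widens this only to $1.8<N_{\rm eff}<4.3$.

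## I. Introduction

Conventional BBN fits vary $N_{\rm eff}$ in the Hubble rate alone. With the recent helium measurement [1]

$$Y_p^{\rm (obs)}=0.2458\pm0.0013, \tag{1}$$

such a fit gives $N_\nu=2.941\pm0.092$ from helium and deuterium [2].

Ganguly, Jung and Yun [3] pointed out that the lower edge of such an interval describes no physical model. A radiation deficit must be taken from the neutrinos, which also drive $n\leftrightarrow p$ conversion. After lowering $T_\nu$ in the leading-order (Born) rates, they found $Y_p$ to be nearly flat down to $N_{\rm eff}=2$, where their scan ends. They obtained $\Delta N_{\rm eff}<0.74$ for dark radiation, found no lower limit, and advised against using $N_{\rm eff}$ in BBN.

Consistent numerical treatments exist for particular scenarios. These include low reheating [4,5], electromagnetic energy injection [6], and a one-parameter family of gray neutrino spectra [7]. We are not aware of a BBN interval for $N_{\rm eff}$ that uses consistent rates and covers a general class of spectra.

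This paper gives such an interval. Our conclusions are the following.

1. The leading cancellation found in Ref. [3] is due to a symmetry of the weak rates, combined with the near equality of the neutrino and electromagnetic energy densities.
2. For thermal neutrinos, $Y_p(N_{\rm eff})$ has a minimum close to the standard point and rises on both sides (Table I). BBN alone therefore bounds $N_{\rm eff}$ from below.
3. Harder spectra and dark radiation raise $Y_p$. The thermal curve thus gives conservative limits for all of them.

| $N_{\rm eff}$ | $r$ | $X_*$ | $L_{\rm B}$ | $L_a$ | $L_{\rm late}$ | $Y_p$ |
|---|---|---|---|---|---|---|
| 0 | 0 | 0.1932 | 0.1867 | 0.0607 | −0.0935 | 0.288 |
| 0.76 | 1/4 | 0.1732 | 0.0770 | 0.0453 | −0.0624 | 0.262 |
| 1.52 | 1/2 | 0.1650 | 0.0285 | 0.0274 | −0.0376 | 0.251 |
| 3.04 | 1 | 0.1603 | 0 | 0 | 0 | 0.2467 |
| 6.09 | 2 | 0.1621 | 0.0111 | −0.0280 | 0.0489 | 0.255 |

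*Table I. Helium for thermal neutrinos at fixed D/H. Here $r$ is the neutrino energy density relative to its standard value, and $X_*$ is the Born freeze-out neutron fraction. The three contributions to $\ln(Y_p/Y_p^{(0)})$ come from Born freeze-out, from Coulomb and weak-magnetism corrections, and from the later evolution.*

Several ingredients are known. Dodelson and Turner [8] and Fields, Dodelson and Turner [9] showed that the slight standard heating of neutrinos is largely offset in the weak rates by the accompanying cooling of electrons. Reference [9] also identified the "clock effect" on neutron decay (see also Ref. [10]). Section III B builds on their argument. The corrections to the Born rates are standard [11–13] and are included in some nonstandard BBN codes [7,14]. The analogous effect of weak magnetism on $n/p$ in supernovae was noted in Ref. [15]. Our additions are the sum rule, the ordering of spectra, the size of the symmetry breaking at $T_\nu\ne T_\gamma$, and the resulting bounds.

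No BBN code was run for this work. The numbers come from closed-form expressions, published standard-BBN scalings, and a short quadrature done by hand.

Section II states our assumptions and Section III treats freeze-out. Section IV gives the bounds, and Section V concludes. The Appendix tabulates the quadrature.

## II. Assumptions on the radiation sector

We take neutrinos to be flavor universal and free of lepton asymmetry, with occupation number $F(u)$ at energy $u$. Their energy density is $r$ times the standard one at the same photon temperature. Decoupled dark radiation $N_{\rm DR}\ge0$ may also be present. We write

$$N_{\rm eff}=3.044\,r+N_{\rm DR},\qquad \epsilon=\frac{1-r}{1+r}, \tag{2}$$

and consider $0\le r\le2$.

As in the baseline treatment of Ref. [3], the modification is in place before freeze-out, and the neutrinos then redshift freely. In practice this means that it is complete by $T_\gamma\simeq2$ MeV. Our bounds do not apply to later injection. The negative-$\Delta N_{\rm eff}$ scenario of Ref. [3] is the case of thermal $F$ with $r<1$ and $N_{\rm DR}=0$.

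Let $f(x)=1/(e^x+1)$, and let $F_{\rm th}(u)=f(u/T_\nu)$ have the same energy density as $F$. We call $F$ *hard* if

$$\mathcal E(u)\equiv\int_u^\infty v^3\,[F(v)-F_{\rm th}(v)]\,dv\ge0\quad\text{for all }u. \tag{3}$$

This holds for thermal spectra, and whenever $F-F_{\rm th}$ changes sign once, from negative to positive.

It also holds for every convex mixture of thermal spectra. Indeed,

$$\frac{\partial}{\partial T^4}\int_u^\infty v^3f(v/T)\,dv=\frac14\int_{u/T}^\infty x^4f(1-f)\,dx$$

increases with $T$. The energy above $u$ is therefore convex in $T^4$, and Jensen's inequality gives Eq. (3). Such mixtures include uniformly suppressed spectra, for which one component has $T=0$, and diluted spectra that have been partly reheated.

Finally, we assume that there is no significant population above about 30 MeV at freeze-out, so that recoil effects stay perturbative.

## III. Impact on neutron-proton freeze-out

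### A. Weak interaction rates and a sum rule

We measure energies in units of $Q=m_n-m_p$. Define $y=1/T_\gamma$, $\beta=1/T_\nu$ and $\mu=m_e/Q=0.3951$. Let $w(E)=|E|\sqrt{E^2-\mu^2}$ for $|E|>\mu$ and zero otherwise, and extend $F$ by $F(-u)=1-F(u)$. The Born rates, including neutron decay and its inverse, are [11]

$$\begin{aligned}
\Gamma_{n\to p}&=K\int_{-\infty}^\infty dE\,w(E)(E-1)^2F(E-1)f(-yE),\\
\Gamma_{p\to n}&=K\int_{-\infty}^\infty dE\,w(E)(E-1)^2F(1-E)f(yE).
\end{aligned} \tag{4}$$

Here $K=1/(\lambda\tau_n)$, with $\tau_n=878.4$ s and $\lambda=\int_\mu^1w(1-E)^2dE=0.015753$.

In the difference $\Delta=\Gamma_{n\to p}-\Gamma_{p\to n}$, products of occupation numbers cancel. What remains is

$$F(E-1)-f(yE)=\theta(E)\theta(1-E)+{\rm sgn}(E-1)F(|E-1|)-{\rm sgn}(E)f(y|E|).$$

The first term gives $1/\tau_n$. Folding the second about $E=1$ gives $K\int_0^\infty u^2F\,[w(1+u)-w(1-u)]\,du$. Folding the third about $E=0$ gives $4K\int_\mu^\infty wEf\,dE$. Hence

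$$\Delta=\frac1{\tau_n}+2\pi^2K\,(\rho_e+2\rho_{\nu_e})+KR, \tag{5}$$

$$R=\int_0^\infty u^2F(u)\,[d(1-u)-d(1+u)]\,du,\qquad d(E)=E^2-w(E).$$

The energy densities $\rho_e$ and $\rho_{\nu_e}$ include antiparticles.

Equation (5) is an exact property of the Born rates for any $F$. The remainder $R$ vanishes for $m_e=0$. For the physical mass, its integrand is at most 3.2% of the main neutrino integrand $4u^3F$, and it alternates in sign. For thermal spectra, $R$ is $-0.04\%$ of the neutrino term at $\beta=1.5$ and $-0.25\%$ at $\beta=3.3$. Up to this remainder, **the difference of the rates depends on the neutrinos only through their energy density.**

### B. Origin of the cancellation

Set $m_e=0$ and take $F$ thermal. The weight $E^2(E-1)^2$ is invariant under $E\to1-E$, which exchanges the two occupation numbers in Eq. (4). Both rates therefore satisfy

$$\Gamma(T_\gamma,T_{\nu_e})=\Gamma(T_{\nu_e},T_\gamma). \tag{6}$$

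To first order they depend only on $\bar T=(T_\gamma+T_{\nu_e})/2$.

Now compare universes at equal time, which during radiation domination means equal total energy density. Since $\rho_{\rm tot}\propto T_\gamma^4(1+7\Delta N_{\rm eff}/43)$, we have $\delta\ln T_\gamma=-7\Delta N_{\rm eff}/172$.

In the notation of Ref. [3], $\delta\ln(T_{\nu_e}/T_\gamma)=x_e\Delta N_{\rm eff}/12$, where $x_e=0$ for dark radiation and $x_e=1$ for universal dilution. Thus

$$\delta\ln\bar T=-\frac7{172}\Big(1-\frac{43}{42}x_e\Big)\Delta N_{\rm eff}.$$

This shift is equivalent to $\delta\ln H=-2\,\delta\ln\bar T$ at fixed temperature. With $q=\partial\ln X_*/\partial\ln H$, the freeze-out fraction changes by

$$\delta\ln X_*=\frac{7q}{86}\Big(1-\frac{43}{42}x_e\Big)\Delta N_{\rm eff}. \tag{7}$$

Below we find $q=0.456$, so the prefactor is 0.037. This reproduces the estimate $0.04-0.04x_e$ of Ref. [3].

In this limit, the ratio of the responses at $x_e=1$ and $x_e=0$ is exactly $-1/42$. It is independent of $G_F$, $Q$ and Newton's constant. It is small because the rates weigh the two sectors equally, while gravity weighs them as $21:22$.

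The second-order response does not cancel. For Boltzmann statistics, $\Gamma_{p\to n}\propto P(T_\gamma)+P(T_\nu)$ with $P(T)=e^{-1/T}(12T^5+6T^4+T^3)$. Setting $T_{\gamma,\nu}^4=(1\pm\epsilon)/y_0^4$ keeps $\Delta$ fixed and multiplies $\Gamma_{p\to n}$ by

$$1+\frac{60+60y_0+27y_0^2+7y_0^3+y_0^4}{32\,(12+6y_0+y_0^2)}\,\epsilon^2+O(\epsilon^4). \tag{8}$$

A temperature splitting of either sign thus produces more neutrons.

### C. Thermal spectra give the least helium

The neutron fraction obeys

$$\dot X_n=-\Delta\,X_n+\Gamma_{p\to n}(1-2X_n). \tag{9}$$

Since $\Delta>0$, it stays below $1/2$. We now prove the following statement.

*Take the Born rates, and neglect $R$ in $\Delta$ and inverse neutron decay in $\Gamma_{p\to n}$. Start from a common value of $X_n\le1/2$ at $y=0.4$. At fixed $r$ and $N_{\rm DR}$, every hard spectrum then gives $X_n(t)\ge X_n^{\rm th}(t)$ at all later times.*

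The two spectra have the same energy density, so they give the same $T_\gamma(t)$. By Eq. (5) they also give the same $\Delta(t)$. From Eq. (4),

$$\Gamma_{p\to n}-\Gamma^{\rm th}_{p\to n}=K\int_0^\infty u^3\phi(u)\,(F-F_{\rm th})\,du,$$

$$\phi(u)=\theta(u-1)\frac{w(u-1)}{u}\big[1-f(y(u-1))\big]-\frac{w(u+1)}{u}f(y(u+1)). \tag{10}$$

The first term describes antineutrino capture. It is a product of nonnegative, nondecreasing factors.

The subtracted term describes Pauli blocking of electron capture. With $E=u+1$, its logarithmic derivative is

$$\frac{u-1}{u(u+1)}+\frac{\mu^2}{E(E^2-\mu^2)}-y\,[1-f(yE)].$$

The first two terms sum to less than $0.172+0.021$ for $u\ge1$, and to less than $0.186$ for $u<1$. The last term is below $-y/2$. The derivative is therefore negative for $y\ge0.4$, so $\phi$ is increasing.

We integrate by parts. The boundary term at the origin vanishes because $\mathcal E=O(u^4)$ there, and the one at infinity vanishes because the rate is finite. This gives

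$$\Gamma_{p\to n}-\Gamma^{\rm th}_{p\to n}=K\int_0^\infty\phi'(u)\,\mathcal E(u)\,du\ge0 .$$

Finally, $Z=X_n-X_n^{\rm th}$ satisfies

$$\dot Z=-(\Delta+2\Gamma_{p\to n})Z+(\Gamma_{p\to n}-\Gamma_{p\to n}^{\rm th})(1-2X_n^{\rm th}).$$

The source is nonnegative, so $Z\ge0$. This completes the proof.

The initial condition is immaterial, because it is damped by a factor of order $e^{-20}$ or smaller. The neglected terms are also small. With the weights of the Appendix, removing inverse decay altogether lowers $X_*$ by 0.12%. The effect of $R$ is a few times $10^{-4}$ for smooth spectra. When applying the ordering, we therefore lower $\ln Y_p$ by an allowance of 0.002.

The corrections of Section III E change the kernels by a few percent. We neglect their effect on the ordering of spectra.

### D. The thermal curve at Born level

We now keep the electron mass, Fermi-Dirac statistics and $e^\pm$ annihilation. Let $i(y)$ be $\rho_e$ divided by its massless value. Let $S(y)$ be the same ratio for the electromagnetic entropy density. Entropy conservation gives

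$$\beta=y\,S^{-1/3}r^{-1/4},\qquad J\equiv\frac{d\ln a}{d\ln y}=1-\frac13\frac{d\ln S}{d\ln y},$$

where $a$ is the scale factor. The number of degrees of freedom in the Hubble rate is $g=2+\tfrac72i+\tfrac{21}4rS^{4/3}$.

Per unit $\ln y$, the rate $\Gamma_{p\to n}$ and the thermal part of Eq. (5) become

$$G=0.20913\,\frac{Jy^2}{\sqrt g}\,\frac{\Gamma_{p\to n}}K,\qquad D=4.7533\,\frac{J\,(i+rS^{4/3})}{y^2\sqrt g}. \tag{11}$$

Following Bernstein, Brown and Feinberg [16], we factor out free decay up to the time $t_D$ of nucleosynthesis. Equation (9) then gives

$$Y_p=2X_*e^{-t_D/\tau_n},\qquad X_*=\int d\ln y\;G\,e^{-W},\qquad W(y)=\int_y^{16}(D+2G)\,d\ln y'. \tag{12}$$

We have dropped a factor $e^{t/\tau_n}\simeq1.001$ in the integrand, and ended $W$ at $y=16$ rather than at $y_D\simeq17.7$. Each step changes the ratios below by at most about $3\times10^{-4}$.

The Appendix evaluates Eq. (12). The values of $L_{\rm B}=\ln[X_*(r)/X_*(1)]$ in Table I are reproduced to $3\times10^{-4}$ by

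$$L_{\rm B}=0.028\,\epsilon+0.178\,\epsilon^2-0.019\,\epsilon^3. \tag{13}$$

Equation (7) accounts for 0.005 of the linear coefficient. The rest is due to the electron mass. As a check on the curvature, inserting the massless Boltzmann estimate (8) into Eq. (9) gives $0.16\,\epsilon^2$.

Both $G$ and $W$ scale as $1/H$. Averaging with the weight $Ge^{-W}$ at $r=1$ therefore gives $q=\langle W\rangle-1=0.456$.

### E. Coulomb and weak-magnetism corrections

The symmetry (6) exchanges the channels $n\nu_e\leftrightarrow pe^-$ and $ne^+\leftrightarrow p\bar\nu_e$. Two known corrections distinguish these channels.

- The Coulomb factor, which is $1+\pi\alpha$ for relativistic electrons, acts only in the first channel [11].
- The vector-axial interference, dominated by weak magnetism, multiplies the two channels by $1\pm\kappa(E_e+E_\nu)/m_N$ [12,13]. Here $\kappa=2g_A(\mu_p-\mu_n)/(1+3g_A^2)=2.04$, where $\mu_{p,n}$ are the nucleon magnetic moments.

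The other recoil terms are common to both channels for massless leptons. After removing a common factor, the channels are multiplied by $1\pm A(u)$, with

$$A(u)=\frac{\pi\alpha}2+\frac{\kappa Q}{m_N}(2u+1)=0.0115+0.00281\,(2u+1). \tag{14}$$

Here $u$ is the energy of the lepton that accompanies the neutron. At freeze-out, $A\simeq0.03$–$0.04$.

These corrections nearly cancel in each total rate when $T_\nu=T_\gamma$. For cold neutrinos, however, $p\to n$ proceeds mainly by electron capture, which is enhanced. The reverse process proceeds mainly by positron capture, which is suppressed. Both changes raise $X_n$. Rescaling the standard total rates by Born ratios, as in Ref. [3], omits this effect.

The Appendix evaluates it to first order in $A$. The resulting shifts of $\ln X_*$ in Table I are reproduced to $3\times10^{-4}$ by

$$L_a=0.085\,\epsilon-0.003\,\epsilon^2-0.021\,\epsilon^3. \tag{15}$$

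### F. Neutron decay and the baryon density

After freeze-out, neutrinos matter only through the expansion rate. We can therefore use the published scalings [2]

$$\begin{aligned}
Y_p&\propto\eta_B^{0.039}\,N_\nu^{0.163}\,G_N^{0.363}\,\tau_n^{0.733},\\
{\rm D/H}&\propto\eta_B^{-1.634}\,N_\nu^{0.405}\,G_N^{0.989}\,\tau_n^{0.419},
\end{aligned} \tag{16}$$

with the normalization $Y_p^{(0)}=0.2467\pm0.0002$.

By Eq. (12), the $\tau_n$ exponent of $Y_p$ equals $q+t_D/\tau_n$. Hence $t_D/\tau_n=0.277$, which corresponds to $y_D\simeq17.7$, or $T_\gamma=73$ keV.

Averaged over time up to $t_D$, standard neutrinos carry a fraction 0.42 of the energy density. Thus $t_D\propto1/\mathcal H$, with

$$\mathcal H=\sqrt{1-0.42\,(1-r)}.$$

Direct integration of $dt\propto Jy^2g^{-1/2}d\ln y$ gives $t_D/t_D^{(0)}=1.315$, 1.209 and 1.126 for $r=0$, $1/4$ and $1/2$. These values agree with $1/\mathcal H$ to 0.002.

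The temperature of nucleosynthesis also shifts slightly. Changing $H$ at fixed $H\tau_n$ isolates this effect, and Eq. (16) gives $Y_p\propto\mathcal H^{-0.007}$. The nuclear-rate exponents of Ref. [2] give $-0.016$ for the same power, and we take the mean.

The same variation gives ${\rm D/H}\propto\mathcal H^{1.559}\eta_B^{-1.634}$. The deuterium measurement therefore fixes $\eta_B\propto\mathcal H^{0.95}$, which multiplies $Y_p$ by $\mathcal H^{0.037}$. Altogether,

$$L_{\rm late}=-0.277\,(\mathcal H^{-1}-1)+0.025\ln\mathcal H. \tag{17}$$

Two checks are available.

- We have not used the $N_\nu$ exponent of $Y_p$. The neutrino energy fraction at freeze-out is 0.48, so our calculation predicts $0.24\,q+0.21\,(0.277-0.012)=0.165$. The published value is 0.163.
- Equation (12) gives the Born value $Y_p=0.243$. This is 1.5% below the full result, close to the known size of the corrections to the Born approximation [11].

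## IV. Results

Adding Eqs. (13), (15) and (17) gives the thermal curve at fixed D/H:

$$\ell(\epsilon)\equiv\ln\frac{Y_p}{Y_p^{(0)}}=0.113\,\epsilon+0.175\,\epsilon^2-0.040\,\epsilon^3+L_{\rm late}. \tag{18}$$

Near the standard point, $\ell\simeq-0.014\,\epsilon+0.22\,\epsilon^2$.

The conventional linear term would be $-0.33\,\epsilon$. The exchange symmetry removes its freeze-out part, $-0.22\,\epsilon$. The clock effect is then nearly canceled by the symmetry-breaking terms, and this second cancellation is a numerical coincidence. The quadratic term survives and produces the bounds.

We estimate the theoretical error of $\ell$ from four sources.

- We assign 10% to $L_a$. This covers the Boltzmann averages used for it and the non-Coulomb radiative corrections.
- We assign $\pm0.01$ to $t_D/\tau_n$.
- We assign $\pm0.01$ to the coefficient of $\ln\mathcal H$.
- We assign 5% to $L_{\rm B}$, for corrections common to both channels.

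In the relevant range, the first contributes $0.0085|\epsilon|$ and each of the others about $0.004|\epsilon|$. In quadrature, $\sigma_{\rm th}=0.011|\epsilon|$. This is an error estimate and not a rigorous bound.

We exclude a model when its prediction exceeds Eq. (1) by more than $1.96\sigma$:

$$\ell(\epsilon)-\ell_0>\ln\frac{0.2458}{0.2467}+1.96\sqrt{0.0053^2+\sigma_{\rm th}^2}. \tag{19}$$

Here 0.0053 is the combined relative error of $Y_p^{\rm (obs)}$ and $Y_p^{(0)}$. The allowance $\ell_0$ is zero for thermal spectra and 0.002 otherwise.

**Thermal neutrinos.** Equality holds at $\epsilon=0.23$, where $\ell=0.0079$, and at $\epsilon=-0.15$, where $\ell=0.0073$. Hence

$$1.9<N_{\rm eff}<4.1\qquad(95\%\ {\rm C.L.}). \tag{20}$$

The lower limit applies to the baseline scenario in which Ref. [3] found none. It does not rely on the new helium measurement: the value $0.245\pm0.003$ used there gives $N_{\rm eff}>1.5$.

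If $L_a$ is omitted, we find $Y_p\simeq0.244$ at $N_{\rm eff}=2$, consistent with the flat behavior reported in Ref. [3]. A lower limit still exists in that case, but it falls to about 0.8.

**Hard spectra with dark radiation.** By Section III C, it suffices to consider thermal spectra and set $\ell_0=0.002$.

At fixed D/H, Eq. (16) shows that dark radiation adds about $0.057N_{\rm DR}$ to $\ell$. This cannot rescue an excluded value of $r$, and $N_{\rm eff}\ge3.044\,r$. The lower limit is therefore set at $N_{\rm DR}=0$.

The slope of the thermal curve is at most about 0.012 per unit $N_{\rm eff}$ in the allowed range. Extra energy thus produces less helium in neutrinos than in dark radiation, so the upper limit is also set at $N_{\rm DR}=0$.

Equality in Eq. (19) now holds at $\epsilon=0.257$ and $\epsilon=-0.173$. This gives

$$\boxed{\,1.8<N_{\rm eff}<4.3\qquad(95\%\ {\rm C.L.})\,} \tag{21}$$

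Doubling $\sigma_{\rm th}$ would reduce the lower limit by 0.2.

**Dark radiation cannot be hidden by dilution.** The minimum of $\ell$ is only $-2\times10^{-4}$. Equation (19) therefore requires $0.057N_{\rm DR}\lesssim0.009$, that is,

$$N_{\rm DR}<0.17, \tag{22}$$

whatever the neutrino temperature or hard spectrum. This is close to the BBN-only limit of 0.15 obtained with standard neutrinos [2]. Early dilution can compensate dark radiation in $N_{\rm eff}$, but it cannot compensate it in $Y_p$.

For the same reason, the whole class predicts $Y_p\gtrsim0.246$. It cannot explain a value as low as the 0.237 reported in Ref. [17].

The hardness condition cannot simply be dropped. The gray spectra with $y_g<0$ in Ref. [7] lose energy at fixed particle number and violate Eq. (3). That analysis finds that they can accommodate $N_{\rm DR}\sim1$.

## V. Conclusion

Neutrinos must be treated consistently in the weak rates, as Ref. [3] stressed. Doing so removes the linear sensitivity of helium to $N_{\rm eff}$, mostly because of an electron-neutrino exchange symmetry. The quadratic sensitivity remains, and it gives a lower bound from BBN alone. The sum rule and the ordering of spectra extend this bound from a single thermal curve to all hard spectra with any amount of dark radiation.

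The sum rule is exact at Born level, and the ratio $-1/42$ is exact for massless Born rates. The ordering is proved at Born level up to two small terms. The numerical limits also rest on first-order corrections, interpolation and estimated errors. A network calculation with channel-by-channel rates would test Table I directly.

Equation (21) is much wider than the intervals obtained with CMB data [18], but it probes the universe at an age of one second without CMB input. It does not cover lepton asymmetries, flavor-dependent or softened spectra, or injection during or after freeze-out.

## Appendix: Evaluation of the freeze-out integral

**Born rates.** Expanding the Fermi-Dirac factors in Eq. (4) gives

$$\frac{\Gamma_{p\to n}}K=\sum_{j\ge1,\,k\ge0}(-1)^{j+k+1}\Big[e^{-jy}\pi_e(jy+k\beta)+e^{-j\beta}\pi_\nu(j\beta+ky)\Big]+\lambda f(0.63y)f(0.37\beta). \tag{A1}$$

The last term is inverse decay, evaluated at the mean electron energy. With $x=\mu b$ and $k_n=x^nK_n(x)$,

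$$\pi_e(b)=\int_0^\infty u^2w(1+u)e^{-bu}du\simeq\frac{24}{b^5}+\frac{12}{b^4}+\frac{2-\mu^2}{b^3},$$

$$\pi_\nu(b)=\int_\mu^\infty w(E)(E+1)^2e^{-bE}dE=\frac{(x^2+12)k_2+3x^2k_1}{b^5}+\frac{2x^2k_1+6k_2}{b^4}+\frac{k_2}{b^3}.$$

The first formula uses $w\simeq E^2-\mu^2/2$, which is accurate to about $10^{-4}$ at freeze-out. The second is exact.

For example, take $r=1/2$ and $y=1$, so that $\beta=1.1935$ and $g=8.047$. The $k=0$ terms are $P_e=13.702$ and $P_\nu=5.007$. The blocking terms ($k\ge1$) are $-0.350$ and $-0.273$, and inverse decay adds 0.002. The total is 18.088, which gives $G=1.3429$.

| $y$ | $i$ | $S$ | $J$ | $G$, $r=0$ | $G$, $r=\frac14$ | $G$, $r=\frac12$ | $G$, $r=1$ | $G$, $r=2$ |
|---|---|---|---|---|---|---|---|---|
| 0.5 | .9971 | .9973 | 1.002 | 12.9 | 13.2 | 14.4 | 17.9 | 25.6 |
| 0.707 | .9942 | .9946 | 1.004 | 4.097 | 4.132 | 4.528 | 5.633 | 8.172 |
| 1 | .9884 | .9893 | 1.007 | 1.2351 | 1.2287 | 1.3429 | 1.6824 | 2.4895 |
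| 1.414 | .9764 | .9789 | 1.014 | .3456 | .3372 | .3663 | .4626 | .7046 |
| 2 | .9522 | .9588 | 1.027 | .08650 | .08240 | .08820 | .11194 | .17743 |
| 2.828 | .9040 | .9212 | 1.052 | .01831 | .01712 | .01779 | .02227 | .03697 |
| 4 | .8129 | .8553 | 1.094 | .00302 | .00288 | .00288 | .00339 | .00570 |
| 5.657 | .6588 | .7517 | 1.157 | .00034 | .00036 | .00037 | .00040 | .00059 |
| 8 | .4430 | .6166 | 1.221 | .00002 | .00003 | .00003 | .00004 | .00005 |
| 11.31 | .2188 | .4846 | 1.227 | 0 | 0 | 0 | 0 | 0 |
| 16 | .0669 | .3995 | 1.132 | 0 | 0 | 0 | 0 | 0 |

*Table II. Plasma functions and the rate $G$. The rate $D$ follows from Eq. (11).*

**Quadrature.** The grid step in $\ln y$ is $h=\frac12\ln2$. Put $\omega=D+2G$ and $s_j=\frac12\ln(\omega_{j-1}/\omega_{j+1})$. The Euler-Maclaurin formula gives

$$W_j\simeq h\Big[\sum_{k>j}\omega_k+\omega_j\Big(\frac12-\frac{s_j}{12}+\frac{s_j^3}{720}\Big)\Big],$$

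where the last point has weight about 0.6, including its endpoint correction.

For $r=0,\frac14,\frac12,1,2$, the sums $h\sum_jG_je^{-W_j}$ are 0.19301, 0.17296, 0.16479, 0.16035 and 0.16228. Halving the step by cubic interpolation of $\ln G$ and $\ln W$ gives 0.19324, 0.17316, 0.16497, 0.16033 and 0.16211. Table I uses the latter values.

**Symmetry-breaking corrections.** Varying Eq. (12) gives

$$\delta\ln X_*=\sum_j\big(U_j\,\delta\ln\Gamma_{p\to n}-V_j\,\delta\ln\Gamma_{n\to p}\big), \tag{A2}$$

$$U=\frac{h\,G\,(1-X_n)\,e^{-W}}{X_*},\qquad V=\frac{h\,(D+G)\,X_n\,e^{-W}}{X_*}.$$

Here $X_ne^{-W}=\int_0^yGe^{-W}d\ln y'$, and $\Gamma_{n\to p}$ excludes free decay.

Let $\bar A(b)$ be Eq. (14) averaged with the weight $u^2(u+1)^2e^{-bu}$. It is obtained by substituting

$$u\to\frac{60+24b+3b^2}{b\,(12+6b+b^2)}.$$

Weighting each channel by its share of the rate gives

$$\delta\ln\Gamma_{p\to n}\simeq\frac{\bar A(y)P_e-\bar A(\beta)P_\nu}{P_e+P_\nu},\qquad
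\delta\ln\Gamma_{n\to p}\simeq\frac{\bar A(\beta)\pi_e(\beta)-\bar A(y)\pi_\nu(y)}{\pi_e(\beta)+\pi_\nu(y)}.$$

| $y$ | $W$ | $U$ | $V$ | $\delta\ln\Gamma_{p\to n}$ | $\delta\ln\Gamma_{n\to p}$ |
|---|---|---|---|---|---|
| 0.707 | 5.006 | .042 | .045 | .0246 | −.0218 |
| 1 | 1.929 | .293 | .334 | .0198 | −.0166 |
| 1.414 | 0.779 | .268 | .376 | .0167 | −.0128 |
| 2 | 0.330 | .105 | .224 | .0153 | −.0102 |
| 2.828 | 0.144 | .026 | .111 | .0152 | −.0082 |
| 4 | 0.062 | .005 | .053 | .016 | −.0065 |
| 5.657 | 0.024 | .001 | .024 | .017 | −.005 |

*Table III. Terms of Eq. (A2) for $r=1/2$.*

For $r=0,\frac14,\frac12,1,2$, Eq. (A2) gives 0.0617, 0.0463, 0.0284, 0.0010 and $-0.0270$. Subtracting the value at $r=1$ gives $L_a$.
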